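\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\ii}{{\mathcal I}}
\newcommand{\jj}{{\mathcal J}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Determinantal representations and matrix factorizations]
{Determinantal representations and matrix factorizations of arbitrary plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiantini and Migliore found the degree matrices $M$ for which a general complex
ternary form is the determinant of a matrix of forms with degree matrix $M$. We prove
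that, for the same matrices, \emph{every} ternary form is such a determinant, over any
algebraically closed field. For an arbitrary $M$ we say exactly which forms occur.
We then extend the result to all ranks: an explicit system of inequalities
characterizes the degree matrices of the minimal matrix factorizations of an
irreducible ternary form. This classifies the graded Betti numbers of maximal
Cohen--Macaulay modules over any integral plane curve, and the answer depends only on
the degree of the curve. We also determine the graded Betti numbers of the
zero-dimensional subschemes of any given plane curve.
\end{abstract}

\maketitle

\section{Introduction}

It is a classical fact that the equation of a plane curve of degree $d$ can be written as
the determinant of a $d\times d$ matrix of linear forms (see \cite{D}, \cite{Be}).
One can ask the same question for a matrix $N$ whose entries have other prescribed
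degrees, collected in the {\it degree matrix} $M=(m_{ij})$ of $N$.

For a {\it general} complex form, the answer is due to Chiantini and Migliore
\cite[Theorem 5.1]{CM}. Let $M$ be homogeneous of degree $d$ and well-ordered
(see section 2). Then a general form of degree $d$ is a determinant with degree
matrix $M$ if and only if:
\begin{itemize}
\item[(CM)] the diagonal of $M$ is non-negative and, for each $k$ with $m_{k,k-1}<0$,
the sum $m_{kk}+\dots+m_{nn}$ is $0$ or $d$.
\end{itemize}
Their proof shows that a certain map is dominant, so it gives no information on a
given curve. It also allows non-zero constants among the entries, so it does not decide
which {\it minimal} resolutions occur.

For $2\times 2$ matrices, results valid for all forms are known. Brosch and Shapiro
\cite[\S 6]{BS} write every complex ternary form of degree $2e$ as a $2\times2$
determinant with entries of degree $e$, and they note that this also follows from
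a remark of Carlini, Chiantini and Geramita \cite{CCG}. There are also results on
Hilbert functions, which are coarser invariants than degree matrices. Fabre
\cite{F} describes the Hilbert functions of groups of points on an irreducible plane
curve in characteristic $0$. Larson and Vemulapalli \cite{LV} compute the dimensions
of the corresponding loci of line bundles on a general curve.

A determinantal representation $N$ of a form $F$, together with its adjugate, is an
example of a {\it matrix factorization} $NN'=F\cdot\Id$. By Eisenbud \cite{E1},
minimal matrix factorizations correspond to maximal Cohen--Macaulay modules
without free summands over the coordinate ring of the curve. On a smooth curve,
determinantal representations give line bundles, and matrix factorizations give vector
bundles of any rank. Backelin and Herzog \cite{BH} write $F\cdot \Id$ as a product of
$d$ linear matrices of some large size. This yields factorizations with entries of any
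constant degree between $0$ and $d$, but not of a prescribed size. For smooth cubics,
the degree matrices of all factorizations were found by Pavlov \cite{P}.

We consider the following question.

\begin{prob}\label{first}
Fix a ternary form $F$, which need not be general. Which matrices of integers are
degree matrices of determinantal representations of $F$? Which are degree matrices of
matrix factorizations of $F$?
\end{prob}

Theorem \ref{maindet} answers the first part for every form, including reducible and
non-reduced ones, in any characteristic, with or without minimality. In particular,
{\it (CM) implies that every form of degree $d$ is a determinant with degree matrix $M$}.

Theorem \ref{main} answers the second part for every irreducible form: {\it the degree
matrices of its minimal factorizations are exactly the $d$-admissible matrices} of
Definition \ref{adm}. These matrices occur for all reducible forms as well. For instance,
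every ternary form of degree $d$ has an $n\times n$ factorization with entries of
degrees $e$ and $d-e$, as soon as $0<e<d$ and $d$ divides $ne$. As an application, we
find all the minimal resolutions of zero-dimensional subschemes of a given plane curve.

In our construction $F$ stays fixed. We deform an auxiliary curve, defined by a minor
of $N$, starting from a union of lines. We use two standard devices: the description of
a sheaf on a plane curve by a matrix $x\Id-X$ with $X$ over $\kk[y,z]$, as in \cite{F}
and \cite{LV}, and the construction of matrix factorizations from homotopies, as in
\cite{E1}.

The plan of the paper is the following. Section 2 contains the definitions and the
necessary conditions. In section 3 we build a factorization from a combinatorial object,
a diagram without inversions. Section 4 shows that inversions can always be removed.
The main theorems are proved in section 5, and section 6 deals with subschemes.

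\section{Foundations}

Throughout, $\kk$ is an algebraically closed field, $S=\kk[x,y,z]$, $\mm=(x,y,z)$,
and $F\in S$ is a non-zero form of degree $d$.

\begin{defn}
A matrix of integers $M=(m_{ij})$ is {\it homogeneous} if $m_{ij}=b_i-a_j$ for suitable
integers $b_i,a_j$, the {\it row} and {\it column degrees}. These are unique up to a
common shift. As in \cite{CM}, $M$ is {\it well-ordered} if $b_1\geq b_2\geq\dots$ and
$a_1\geq a_2\geq\dots$. If $M$ is square, its {\it degree} is $\sum b_i-\sum a_j$.

A matrix $N$ over $S$ has {\it degree matrix} $M$ if its $(i,j)$ entry is a form of degree
$m_{ij}$, possibly zero. It is {\it minimal} if all its entries lie in $\mm$.

A {\it matrix factorization} of $F$ with degree matrix $M$ is a pair $(N,N')$ of square
matrices over $S$ such that $NN'=N'N=F\cdot\Id$ and $N$ has degree matrix $M$. The
$(j,i)$ entry of $N'$ then has degree $d-m_{ij}$. The factorization is {\it minimal} if
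both $N$ and $N'$ are.
\end{defn}

\begin{defn}\label{adm}
A homogeneous $n\times n$ matrix $M$ is {\it $d$-admissible} if its column degrees can be
divided into two lists $\alpha_1\leq\dots\leq\alpha_{n-\rho}$ and
$\alpha'_1\leq\dots\leq\alpha'_\rho$, and its row degrees into two lists
$\beta_1\leq\dots\leq\beta_{n-\rho}$ and $\beta'_1\leq\dots\leq\beta'_\rho$, in such a
way that all the numbers
$$p_k=\beta_k-\alpha_k,\qquad q_l=d-(\beta'_l-\alpha'_l)$$
are positive and, for every integer $\tau$,
$$
{\rm (A1)}\quad \sum_{\alpha_k\leq\tau}p_k\ \leq\sum_{\alpha'_l\leq\tau}q_l,
\qquad\qquad
{\rm (A2)}\quad \sum_{\beta'_l\leq\tau}q_l\ \leq\sum_{\beta_k\leq\tau}p_k .
$$
\end{defn}

Taking $\tau$ large gives $\sum p_k=\sum q_l$, which says that $M$ has degree $\rho d$.

\begin{ex}\label{expos}
Assume that $0<m_{ij}<d$ for all $i,j$ and that $M$ has degree $\rho d$, with $\rho$ an
integer. Then $M$ is $d$-admissible. Indeed $0<\rho<n$, and we can take for the
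$\alpha'_l$ the $\rho$ smallest column degrees and for the $\beta'_l$ the $\rho$ largest
row degrees. In both (A1) and (A2), if the left sum is non-empty then the right sum
contains all its terms.
\end{ex}

\begin{ex}\label{exneg}
Let $d=5$, with column degrees $0,0,0,0,3,3,3$ and row degrees $1,1,1,4,4,4,4$. Here $M$
has degree $10$, but it is not $5$-admissible. Indeed, (A2) with $\tau=1$ forces
$\beta'_1=\beta'_2=4$. Positivity then gives $\alpha_1=\alpha_2=\alpha_3=0$, and (A1)
fails for $\tau=0$. Yet five copies of these data can be divided into three constant
matrices as in Example \ref{expos}. So Problem \ref{first} is finer than the
corresponding problem up to multiples.
\end{ex}

\begin{prop}\label{nec}
If $F$ is irreducible, the degree matrix of a minimal matrix factorization $(N,N')$
of $F$ is $d$-admissible.
\end{prop}
\begin{proof}
Let $\mathcal O$ be the local ring of $S$ at the prime $(F)$, and $K$ its residue field.
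A bar denotes reduction to $K$, and matrices act on row vectors. If $vN=Fw$ then
$v=wN'$, and symmetrically. Hence $\ker\bar N=\operatorname{im}\bar N'$ and
$\ker\bar N'=\operatorname{im}\bar N$. If $\rho$ is the rank of $\bar N'$, then
$\bar N$ has rank $n-\rho$.

List the rows of $\bar N$ by non-decreasing $b_i$, and those of $\bar N'$ by
non-decreasing $a_j$. Call a row a {\it pivot} if it is not in the span of the preceding
ones. Let the $\beta_k$ be the numbers $b_i$ of the pivots of $\bar N$, and the
$\alpha'_l$ the numbers $a_j$ of the pivots of $\bar N'$. Let the $\beta'_l$ and the
$\alpha_k$ be the remaining row and column degrees.

The pivots of $\bar N$ form a basis of $\ker\bar N'$, and this kernel projects
isomorphically onto the coordinates indexed by the non-pivots of $\bar N'$. So $N$ has a
non-zero minor with row degrees $\beta_k$ and column degrees $\alpha_k$. Since $N$ is
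minimal, some bijection sends each $\alpha$ to a strictly larger $\beta$. The
order-preserving bijection then does the same, so $p_k>0$.

Fix $\tau$. Let $h$ be the number of $\alpha_k\leq\tau$, and $u$ the number of
$\alpha'_l\leq\tau$. Consider the free $\mathcal O$-module spanned by the coordinate
vectors with $a_j\leq\tau$. Since $\bar N'$ has rank $u$ on its reduction, it has a basis
$v_1,\dots,v_{u+h}$ with $\bar v_i\bar N'=0$ for $i>u$. Define vectors of $\mathcal O^n$ by
$$w_i=v_iN'\quad(i\leq u),\qquad w_i=F^{-1}v_iN'\quad(i>u).$$
Then $\bar w_1,\dots,\bar w_u$ are independent vectors of $\ker\bar N$, while
$\bar w_i\bar N=\bar v_i$ for $i>u$. So the $\bar w_i$ span a space $W$ of dimension
$u+h$, with $\dim(W\cap\ker\bar N)=u$ and $\dim W\bar N=h$.

Let $W_\theta\subset W$ consist of the vectors supported on the coordinates with
$b_i\leq\theta$. Bounding the kernel and the image of $\bar N$ on $W_\theta$, we get
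$$\dim W_\theta\leq\min(u,\#\{l:\beta'_l\leq\theta\})+\min(h,\#\{k:\beta_k\leq\theta\}).$$
An echelon basis of $W$ gives a set $L$ of $u+h$ coordinates onto which $W$ projects
isomorphically, with $\#\{i\in L:b_i\leq\theta\}=\dim W_\theta$ for all $\theta$. Thus
$$\sum_{i\in L}b_i\ \geq\ \sum_{l\leq u}\beta'_l+\sum_{k\leq h}\beta_k.$$
The minor of $N'$ on the rows with $a_j\leq\tau$ and the columns in $L$ is $F^h$ times a
unit of $\mathcal O$. So it is a non-zero form divisible by $F^h$, and
$$\sum_{a_j\leq\tau}(a_j+d)-\sum_{i\in L}b_i\ \geq\ hd.$$
The last two inequalities give (A1).

Finally, apply the same argument to $(N',N)$, which has column degrees $b_i$ and row
degrees $a_j+d$. This replaces $(\alpha,\alpha',\beta,\beta')$ by
$(\beta',\beta,\alpha'+d,\alpha+d)$, and gives $q_l>0$ and (A2).
\end{proof}

\section{Factorizations and diagrams}

An {\it interval} is a non-empty set of consecutive integers, written $I=[I^-,I^+)$.
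A {\it cell} of a finite family of intervals is a member of the family together with one
of its elements, the {\it value} of the cell.

\begin{defn}
A {\it diagram} $\Gamma$ consists of two non-empty finite families of intervals
$\ii,\jj$ and a bijection between the cells of $\ii$ and the cells of $\jj$. A matched
pair of cells is a {\it node}. A node $i$ thus determines values $t_i\in I_i$ and
$s_i\in J_i$, with $I_i$ in $\ii$ and $J_i$ in $\jj$.

There is an {\it $\ii$-arrow} $i\to j$ if $I_i,I_j$ are the same member of $\ii$ and
$t_j=t_i+1$. The {\it $\jj$-arrows} are defined likewise, with $s_j=s_i+1$.

The {\it matrix of $\Gamma$} is the homogeneous matrix whose column degrees are the
numbers $I^-$ and $J^+$, and whose row degrees are the numbers $I^+$ and $J^-+d$, for
$I$ in $\ii$ and $J$ in $\jj$. We ignore the order of rows and columns.
\end{defn}

\begin{defn}
A {\it level function} on $\Gamma$ is an integer-valued function $\nu$ on the nodes such
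that:
\begin{itemize}
\item[(L1)] $\nu(j)\leq\nu(i)$ for every arrow $i\to j$;
\item[(L2)] if $\nu(j)\leq\nu(i)$, then $s_j<t_i$ and $t_j<s_i+d$.
\end{itemize}
Write $i\prec j$ if $t_i<t_j$ and $s_i<s_j$. An {\it inversion} is a pair $i\prec j$
with $\nu(j)\leq\nu(i)$.
\end{defn}

If we give each cell the level of its node, then (L1) and (L2) depend only on the levels
of the cells, and not on how the cells of a given level are matched.

\begin{lem}\label{start}
Every $d$-admissible matrix is the matrix of a diagram with a level function.
\end{lem}
\begin{proof}
Let $\ii$ consist of the intervals $[\alpha_k,\beta_k)$, of lengths $p_k$, and $\jj$ of
the intervals $[\beta'_l-d,\alpha'_l)$, of lengths $q_l$. List the cells of $\ii$ by
increasing $k$ and, within an interval, by decreasing value. Do the same for $\jj$. Match
the $m$-th cells of the two lists, and give that node level $m$. Then (L1) holds.

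Suppose that a node $i$ lies in the $k$-th interval of $\ii$ and the $l$-th interval of
$\jj$. Then (A1) with $\tau=\alpha_k$ gives $\alpha'_l\leq\alpha_k$, and (A2) with
$\tau=\beta'_l$ gives $\beta_k\leq\beta'_l$. So $\nu(j)\leq\nu(i)$ implies
$s_j<\alpha'_l\leq\alpha_k\leq t_i$ and $t_j<\beta_k\leq\beta'_l\leq s_i+d$.
\end{proof}

For the rest of this section, $\Gamma$ is a diagram with $\gamma$ nodes and a level
function {\it without inversions}. We also fix a Zariski open cone
$\mathcal U\subset S_\gamma$ that contains a product of linear forms. A matrix indexed
by the nodes is {\it triangular} if its $(i,j)$ entry is zero whenever $\nu(j)>\nu(i)$.
Triangular matrices form an algebra. Put $R=\kk[y,z]$, and write $F(X)$ for $F(X,y,z)$.

\begin{lem}\label{deform}
There are triangular matrices $X,Y,P,P'$ over $R$, whose $(i,j)$ entries are forms of
degrees
$$t_i-t_j+1,\qquad s_i-s_j+1,\qquad t_i-s_j,\qquad s_i+d-t_j$$
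respectively, such that:
\begin{enumerate}
\item $XP=PY$ and $PP'=F(X)$;
\item $\det P\neq0$ and $\det(x\Id-X)\in\mathcal U$;
\item an entry $X_{ij}$ (resp. $Y_{ij}$) of degree $0$ is non-zero exactly when
$i\to j$ is an $\ii$-arrow (resp. a $\jj$-arrow).
\end{enumerate}
\end{lem}
\begin{proof}
{\it A diagonal solution.} Write $F=F_1\cdots F_r$ with irreducible factors, possibly
repeated. Choose general linear forms $\lambda_i\in R$, one for each node. Then
$\prod(x-\lambda_i)\in\mathcal U$. A general line meets an integral curve transversally,
so each $F_\mu(\lambda_i)$ is a non-zero squarefree binary form. By (L2) we have
$0<t_i-s_i<d$. We can therefore choose factorizations
$F_\mu(\lambda_i)=f_{i\mu}g_{i\mu}$ such that $f_i=\prod_\mu f_{i\mu}$ has degree
$t_i-s_i$.

For $i\neq j$, the form $\lambda_i-\lambda_j$ is coprime to every $F(\lambda_l)$, because
at least one of $\lambda_i,\lambda_j$ is chosen independently of $\lambda_l$. Let
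$\Delta\in R$ be a non-constant form which is divisible by all these differences and
coprime to all the $F(\lambda_l)$. Let $T$ be the graded ring $R[\Delta^{-1}]$. Two
coprime binary forms of degrees $e,e'$ generate all forms of degree at least $e+e'-1$.
From this and unique factorization we get:
\begin{itemize}
\item[(a)] $f_{i\mu}$ and $g_{i\mu}$ generate the unit ideal of $T$;
\item[(b)] if $h\in T$ and $f_ih\in R$, then $h\in R$;
\item[(c)] $T_e=R_e+f_iT_0$, where $e=\deg f_i$.
\end{itemize}

{\it A formal deformation.} We construct power series $U,V,\Lambda,D^\mu,E^\mu$ in a
variable $\epsilon$. A subscript $m$ denotes the coefficient of $\epsilon^m$. All
coefficients are matrices with homogeneous entries in $T$.

The coefficients of $U$ and $V$ are triangular, with $(i,j)$ entries of degrees $s_i-s_j$
and $t_i-t_j$, and $U_0=V_0=\Id$. The coefficients of $\Lambda,D^\mu,E^\mu$ are diagonal,
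and have the same degrees as
$$\Lambda_0=\operatorname{diag}(\lambda_i),\qquad D^\mu_0=\operatorname{diag}(f_{i\mu}),
\qquad E^\mu_0=\operatorname{diag}(g_{i\mu}).$$
Put
$$X=V\Lambda V^{-1},\quad Y=U\Lambda U^{-1},\quad
P=V\Big(\prod_\mu D^\mu\Big)U^{-1},\quad P'=U\Big(\prod_\mu E^\mu\Big)V^{-1}.$$
Whatever coefficients we choose, these series are triangular, have the required degrees,
and satisfy $XP=PY$. We want $D^\mu E^\mu=F_\mu(\Lambda)$ for all $\mu$, and we want
$X,Y,P$ to have coefficients over $R$.

Both requirements hold in order $0$. Assume that they hold in all orders less than $m$.
The coefficient of $\epsilon^m$ in $XP=PY$ reads
\begin{equation}\label{rel}
f_j(X_m)_{ij}-f_i(Y_m)_{ij}+(\lambda_i-\lambda_j)(P_m)_{ij}=w_{ij},
\end{equation}
where $w_{ij}\in R$ is a form of degree $t_i-s_j+1$ which depends only on the lower
orders. Moreover, up to terms which depend only on the lower orders,
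$$X_m=\Lambda_m+[V_m,\Lambda_0],\qquad Y_m=\Lambda_m+[U_m,\Lambda_0].$$
We choose the coefficients of order $m$ in four steps.

First, choose $\Lambda_m$ so that $X_m$ has zero diagonal. Then $(Y_m)_{ii}\in R$, by
\eqref{rel} and (b).

Second, use (a) to choose $D^\mu_m$ and $E^\mu_m$ so that $D^\mu E^\mu=F_\mu(\Lambda)$
holds in order $m$.

Third, take $i\neq j$ with $\nu(j)\leq\nu(i)$. Since $\lambda_i-\lambda_j$ is a unit of
$T$, we can give $(X_m)_{ij}$ and $(Y_m)_{ij}$ any values of the right degrees, by
choosing $(V_m)_{ij}$ and $(U_m)_{ij}$. As there are no inversions, we have $t_i\geq t_j$
or $s_i\geq s_j$. Suppose $t_i\geq t_j$, so that $X_{ij}$ has positive degree. Set
$(Y_m)_{ij}=1$ if $m=1$ and $i\to j$ is a $\jj$-arrow, and $(Y_m)_{ij}=0$ otherwise.
The ring $R/(\lambda_i-\lambda_j)$ is a polynomial ring in one variable, in which $f_j$ is
non-zero. So we can choose $(X_m)_{ij}\in R$ with
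$$f_j(X_m)_{ij}\equiv w_{ij}+f_i(Y_m)_{ij}\pmod{\lambda_i-\lambda_j}.$$
Then $(P_m)_{ij}\in R$ by \eqref{rel}. If $t_i<t_j$, then $Y_{ij}$ has positive degree.
In this case we prescribe $(X_m)_{ij}$ in the same way from the $\ii$-arrows, and solve
for $(Y_m)_{ij}$.

Fourth, set $(U_m)_{ii}=0$. The entry $(V_m)_{ii}\in T_0$ contributes $f_i(V_m)_{ii}$ to
$(P_m)_{ii}$, and affects no other entry of $X_m,Y_m,P_m$. By (c), we can choose it so
that $(P_m)_{ii}\in R$. This completes the induction.

Now $PP'=VF(\Lambda)V^{-1}=F(X)$. Since $P_0=\operatorname{diag}(f_i)$, induction on the
order and (b) show that $P'$ has coefficients over $R$ too. By construction, an entry of
degree $0$ of $X$ or $Y$ equals $\epsilon$ if there is a corresponding arrow, and $0$
otherwise. Condition (2) holds for $\epsilon=0$, hence also over $\kk((\epsilon))$.

{\it Specialization.} Conditions (1)--(3) define a scheme of finite type over $\kk$,
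whose coordinates are the coefficients of the entries of $X,Y,P,P'$. We have found a
$\kk((\epsilon))$-point of it. So it is non-empty, and it has a $\kk$-point.
\end{proof}

\begin{prop}\label{build}
Let $M$ be the matrix of $\Gamma$, and $\rho$ the number of intervals in $\jj$. Then $F$
has a minimal matrix factorization $(N,N')$ with degree matrix $M$ and $\det N=F^\rho$.
Moreover, the minor of $N$ on the rows and columns coming from $\ii$ lies in $\mathcal U$.
\end{prop}
\begin{proof}
Take $X,Y,P,P'$ as in Lemma \ref{deform}. Since $\det P\neq0$, we also have
$YP'=P'X$, $P'P=F(Y)$ and $\det(x\Id-X)=\det(x\Id-Y)$. Let
$H(\xi)=(F(x)-F(\xi))/(x-\xi)\in S[\xi]$. Then
$$\tilde N=\begin{pmatrix}x\Id-X&P\\-P'&H(Y)\end{pmatrix},\qquad
\tilde N'=\begin{pmatrix}H(X)&-P\\P'&x\Id-Y\end{pmatrix}$$
satisfy $\tilde N\tilde N'=F\cdot\Id$. The matrix $\tilde N$ has row degrees
$(t_i+1;\,s_i+d)$ and column degrees $(t_j;\,s_j+1)$.

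The blocks $P,P',H(X),H(Y)$ are minimal. Indeed they are triangular, and their $(i,j)$
entries have degrees
$$t_i-s_j,\qquad s_i+d-t_j,\qquad t_i-t_j+d-1,\qquad s_i-s_j+d-1.$$
For $\nu(j)\leq\nu(i)$ these are positive, by (L2) and the inequalities $s_i<t_i$,
$s_j<t_j$.

Modulo $\mm$, the matrix $x\Id-X$ has one non-zero entry for each $\ii$-arrow, and these
entries lie in distinct rows and columns. Its zero rows correspond to the last cells of
the intervals, and its zero columns to the first cells. So homogeneous row and column
operations turn $x\Id-X$ into $A\oplus\Id$, where $A$ is minimal, with row degrees $I^+$
and column degrees $I^-$. Likewise $x\Id-Y$ becomes $A'\oplus\Id$, with $A'$ minimal.
The rows of $A'$ correspond to columns of $\tilde N$ of degrees $J^+$, and its columns to
rows of $\tilde N$ of degrees $J^-+d$. Perform these changes of bases on the pair
$(\tilde N,\tilde N')$. The other blocks stay minimal.

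If one matrix of a factorization contains an identity block, then the Schur complement of
that block and the corresponding submatrix of the other matrix form again a
factorization. Apply this to the two identity blocks in turn. This leaves $A$ and $A'$
unchanged, and the other remaining entries stay in $\mm$. We get a minimal factorization
$$N=\begin{pmatrix}A&*\\ *&*\end{pmatrix},\qquad N'=\begin{pmatrix}*&B\\ *&A'\end{pmatrix}$$
with degree matrix $M$. Taking determinants in
$$N\begin{pmatrix}\Id&B\\0&A'\end{pmatrix}=\begin{pmatrix}A&0\\ *&F\cdot\Id\end{pmatrix}$$
gives $\det N\det A'=F^\rho\det A$. Both $\det A$ and $\det A'$ are non-zero scalar
multiples of $\det(x\Id-X)$. It remains to rescale a row of $N$ and the corresponding
column of $N'$.
\end{proof}

\section{Removing inversions}

The diagram of Lemma \ref{start} usually has inversions. To remove them we change the
matching and, when necessary, the intervals.

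If $I$ in $\ii$ and $J$ in $\jj$ satisfy
$$J^-<I^-<J^+<I^+,$$
we may delete $I\cap J$ from both. This exchanges the numbers $I^-$ and $J^+$, so it
preserves the row and column degrees. We call it a {\it cancellation} of the first kind.

The substitution $(\ii,\jj,t,s)\mapsto(\jj+d,\ii,s+d,t)$ preserves the arrows and the
relation $\prec$, and exchanges the two inequalities in (L2). We refer to it as
{\it symmetry}. It gives cancellations of a second kind, which exchange $J^-+d$ and
$I^+$ when $I^-<J^-+d<I^+<J^++d$.

The {\it complexity} of a diagram with $\gamma$ nodes is the pair
$(\gamma,\sum t_is_i)$, ordered lexicographically. It takes finitely many values on
diagrams with given row and column degrees. If $i\prec j$, then exchanging the
$\jj$-cells of $i$ and $j$ lowers the complexity.

In a diagram with a level function, every node $i$ satisfies
$$ {\rm (C1)}\quad J_i^+\leq I_i^-,\qquad\qquad {\rm (C2)}\quad I_i^+\leq J_i^-+d.$$
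For (C1), apply (L2) to the first node of $I_i$ and the last node of $J_i$, whose levels
are at least $\nu(i)$ and at most $\nu(i)$ respectively. Then (C2) follows by symmetry.

\begin{lem}\label{merge}
Let $\Gamma$ be a diagram with a level function, whose nodes are divided into three sets
$\Gamma_1,B,\Gamma_2$. Assume that $B$ contains two nodes related by $\prec$. Let
$[t',t'']\times[s',s'']$ be the smallest rectangle containing the points $(t_i,s_i)$,
$i\in B$. Assume that $s''<t'$, that $t''<s'+d$, and that
\begin{equation}\label{pos}
t\leq t',\ s\geq s''\ \text{ on }\Gamma_1,\qquad t\geq t'',\ s\leq s'\ \text{ on }\Gamma_2.
\end{equation}
Then there is a diagram of smaller complexity which has a level function, and whose
intervals are obtained from those of $\Gamma$ by a possibly empty sequence of
cancellations.
\end{lem}
\begin{proof}
Note that $t'<t''$ and $s'<s''$, and that the hypotheses are preserved by symmetry, with
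$\Gamma_1$ and $\Gamma_2$ exchanged. Rematch the cells of $B$ in opposite orders, so that
no two nodes of $B$ are related by $\prec$. This lowers the complexity.

Consider all diagrams, with intervals obtained from those of $\Gamma$ by cancellations,
whose nodes consist of this new $B$ and of two sets $\Gamma_1,\Gamma_2$ satisfying
\eqref{pos}, with (C1) on $\Gamma_1$ and (C2) on $\Gamma_2$. We have just produced one.
Take one of least complexity. It suffices to find a level function on it.

From (C1), (C2) and the inequalities on the rectangle, every node satisfies
\begin{equation}\label{bounds}
s_i<t_i<s_i+d,\qquad s_i<t',\qquad t_i>s''.
\end{equation}

{\it Step 1. The value $t$ does not increase along $\jj$-arrows, and $s$ does not increase
along $\ii$-arrows.} Otherwise there is an arrow $i\to j$ with $i\prec j$. By
\eqref{pos} and the choice of $B$, both nodes are in $\Gamma_1$ or both are in
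$\Gamma_2$. Exchange their $\jj$-cells. Since the two nodes share an interval, the new
nodes involve the same two pairs of intervals as the old ones. So all our conditions are
preserved and the complexity drops, a contradiction.

{\it Step 2. No cancellation is possible.} By symmetry we may assume that
$J^-<I^-<J^+<I^+$. By \eqref{bounds}, the elements of $I\cap J$ lie strictly between $s''$
and $t'$. So the cells to be deleted belong to nodes of $\Gamma_1$, and by (C1) no two of
them are matched to each other. Delete them, and match their former partners in any way,
as nodes of $\Gamma_1$. A new node $i$ satisfies $J_i^+\leq I^-<J^+\leq I_i^-$, hence
(C1). The cancellation only raises $I^-$ and lowers $J^+$, so the old nodes keep (C1) or
(C2). Again the complexity drops, a contradiction.

Now add an {\it auxiliary} arrow $i\to j$ whenever
$$t_i\geq t',\quad s_i\geq s',\quad t_j\leq t'',\quad s_j\leq s''.$$
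Write $i\leadsto j$ if there is a path from $i$ to $j$, possibly of length $0$, made of
arrows of any of the three sorts.

{\it Step 3. If $i\leadsto j$, then $s_j<t_i$ and $t_j<s_i+d$.} By symmetry it is enough
to prove the first inequality. Call a pair $(I,J)$ {\it bad} if $I^-<J^+$ and there is a
path from the first node of $I$ to the last node of $J$. If $s_j\geq t_i$, then
$(I_i,J_j)$ is bad. Choose a bad pair $(I,J)$ with $J^+$ maximal.

Its path starts with $t=I^-<J^+$ and, by \eqref{bounds}, ends with $t\geq J^+$. Take an
arrow of the path which goes from $t<J^+$ to $t\geq J^+$. It is not auxiliary, since
$J^+\leq t'$. By Step 1 it is an $\ii$-arrow, in an interval $\hat I$ with
$\hat I^-<J^+<\hat I^+$. Then $(\hat I,J)$ is bad as well.

The path for $(\hat I,J)$ starts with $s<\hat I^-$ and ends with
$s=J^+-1\geq\hat I^-$. Take an arrow of it which goes from $s<\hat I^-$ to
$s\geq\hat I^-$. It is not auxiliary, since $\hat I^->s''$. By Step 1 it is a
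$\jj$-arrow, in an interval $\hat J$ with $\hat J^-<\hat I^-<\hat J^+$. Then
$(\hat I,\hat J)$ is bad, so $\hat J^+\leq J^+<\hat I^+$. This contradicts Step 2.

{\it Step 4. The level function.} Put
$$\phi(j)=\min\{t_i:i\leadsto j\},\qquad\psi(j)=\min\{s_i:i\leadsto j\}.$$
These functions do not increase along arrows, including the auxiliary ones. So they are
constant on $B$. Define $\nu=\phi-\phi(B)$ on $\Gamma_1\cup B$, and $\nu=\psi-\psi(B)$ on
$B\cup\Gamma_2$.

Condition (L1) is clear, except for arrows between $\Gamma_1$ and $\Gamma_2$. By
symmetry, consider an $\ii$-arrow $i\to j$ of this sort. Then $i\in\Gamma_1$,
$j\in\Gamma_2$, $t_i=t'$ and $t_j=t''$. So there are auxiliary arrows from $i$ to $B$ and
from $B$ to $j$, and $\nu(i)\geq0\geq\nu(j)$.

For (L2), suppose that $s_j\geq t_i$. By \eqref{bounds} we get $t_i<t'$ and $s_j>s''$, so
both nodes are in $\Gamma_1$. Step 3 gives $\phi(j)>s_j\geq t_i\geq\phi(i)$, hence
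$\nu(j)>\nu(i)$. The other half of (L2) is symmetric.
\end{proof}

\begin{prop}\label{sort}
If $M$ is the matrix of a diagram with a level function, then it is the matrix of a
diagram with a level function without inversions.
\end{prop}
\begin{proof}
Among the diagrams with the given row and column degrees that have a level function, take
one of least complexity, $\Gamma$. Suppose that its level function $\nu$ has an
inversion $i\prec j$, and choose one with $\nu(i)-\nu(j)$ minimal. If $\nu(i)=\nu(j)$, we
can exchange the $\jj$-cells of $i$ and $j$ without changing the level of any cell. This
lowers the complexity. Hence $\nu(i)>\nu(j)$.

Let $\Sigma$ be the set of nodes with level between $\nu(j)$ and $\nu(i)$, inclusive. By
(L1) it meets each interval in a subinterval or not at all. So $\Sigma$ is a diagram, with
truncated intervals, and $\nu$ is a level function on it. By minimality, in each inversion
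$g\prec h$ of $\Sigma$ the node $g$ has the top level $\nu(i)$, and $h$ has the bottom
level $\nu(j)$. Let $B$ be the connected component of $i$ in the graph whose edges are
the inversions of $\Sigma$. We check the hypotheses of Lemma \ref{merge} for $\Sigma$.

Each node of $B$ belongs to an inversion. So the minima of $t$ and $s$ on $B$ are attained
at the top level, and the maxima at the bottom level. Then (L2) gives $s''<t'$ and
$t''<s'+d$.

Let $f\in\Sigma\setminus B$, and let $g\prec h$ be an inversion in $B$. Either of the
relations $g\prec f$, $f\prec h$ would be an inversion, so neither holds. By transitivity,
$f$ is not related by $\prec$ to $g$ or to $h$. Hence either $t_f\leq t_g$ and
$s_f\geq s_h$, or $t_f\geq t_h$ and $s_f\leq s_g$. Two inversions that share a node have
the same first node or the same second node, so they give the same alternative. As $B$ is
connected, the alternative depends only on $f$. This divides $\Sigma\setminus B$ into two
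sets satisfying \eqref{pos}.

Lemma \ref{merge} now gives a diagram $\Sigma'$ with a level function, of smaller
complexity than $\Sigma$. We claim that its cancellations never move an endpoint created
by the truncation. Suppose that a truncated interval $I$ is preceded in $\Gamma$ by a cell
of value $I^--1$. That cell has a higher level than all of $\Sigma$, so (L2) gives
$J^+<I^-$ for all truncated $J$. Similarly, if a truncated $J$ is followed in $\Gamma$ by
a cell of value $J^+$, then that cell has a lower level than all of $\Sigma$, and
$J^+<I^-$ for all truncated $I$. Cancellations only shrink intervals, so these
inequalities persist, and such endpoints are never moved. The endpoints $J^-$ and $I^+$
are treated by symmetry.

Thus the cancellations in $\Sigma$ are cancellations of the full intervals. Replacing
$\Sigma$ by $\Sigma'$ in $\Gamma$, we get a diagram with the same row and column degrees
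and smaller complexity. Renumber the levels so that those of $\Sigma'$ lie between the old
levels below $\Sigma$ and the old levels above $\Sigma$. The relative order of the levels
of two cells is unchanged, unless both are in $\Sigma'$. So (L1) and (L2) hold, and this
contradicts the choice of $\Gamma$.
\end{proof}

\section{The main results}

\begin{thm}\label{main} {\bf (factorizations)}
Let $M$ be a homogeneous square matrix of integers, and $F\in\kk[x,y,z]$ a non-zero form
of degree $d$.

1) If $M$ is $d$-admissible, of degree $\rho d$, then $F$ has a minimal matrix
factorization $(N,N')$ with degree matrix $M$ and $\det N=F^\rho$.

2) If $F$ is irreducible, then $F$ has a minimal matrix factorization with degree matrix
$M$ if and only if $M$ is $d$-admissible.
\end{thm}
\begin{proof}
Part 1) follows from Lemma \ref{start}, Proposition \ref{sort} and Proposition
\ref{build}. Part 2) then follows from Proposition \ref{nec}.
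\end{proof}

\begin{rem}
Let $F$ be irreducible. By the correspondence of \cite{E1}, the theorem says that
$S/(F)$ has a graded maximal Cohen--Macaulay module without free summands, with minimal
resolution
$$0\to\oplus S(-b_i)\to\oplus S(-a_j),$$
if and only if $(b_i-a_j)$ is $d$-admissible. Every factorization is a direct sum of a
minimal one and of copies of $(1,F)$ and $(F,1)$, so the degree matrices of non-minimal
factorizations are determined too.

For reducible $F$, admissibility is sufficient but not necessary, as the $1\times1$
factorizations show. We do not classify all factorizations in that case.
\end{rem}

\begin{cor}
Let $M$ be a homogeneous square matrix with $0<m_{ij}<d$ for all $i,j$. If $d$ divides the
degree of $M$, then every form of degree $d$ has a matrix factorization with degree matrix
$M$. Otherwise, no irreducible form of degree $d$ has one.
\end{cor}
\begin{proof}
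Such a factorization is automatically minimal. Apply Theorem \ref{main} and Example
\ref{expos}.
\end{proof}

We turn to determinants, where the answer is complete for all forms. This case does not
need section 4.

\begin{lem}\label{rankone}
Let $M$ be a well-ordered homogeneous $n\times n$ matrix of degree $d$, with $n\geq2$ and
$m_{k,k-1}>0$ for $k=2,\dots,n$. Then $F=\det N$ for a minimal matrix $N$ with degree matrix
$M$. The minor obtained by erasing the first row and the last column of $N$ can be taken
in any given open cone of $S_{d-m_{1n}}$ that contains a product of linear forms.
\end{lem}
\begin{proof}
Let $\ii$ consist of the intervals $[a_{k-1},b_k)$ for $k=2,\dots,n$, and $\jj$ of the
single interval $[b_1-d,a_n)$. Both families have $\sum m_{k,k-1}=d-m_{1n}$ cells. Match
the cells in opposite orders, so that the relation $\prec$ is empty. For all nodes $i,j$
we have $s_j<a_n\leq t_i$ and $t_j<b_1\leq s_i+d$. So a constant function is a level
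function without inversions, and Proposition \ref{build} applies with $\rho=1$.
\end{proof}

Let $M$ be a well-ordered square matrix. Its {\it blocks} are the consecutive square
submatrices along the diagonal obtained by starting a new one at row $k$ whenever
$m_{k,k-1}<0$. Its {\it fine blocks} are obtained by starting a new one whenever
$m_{k,k-1}\leq0$.

\begin{thm}\label{maindet} {\bf (determinants)}
Let $M$ be a well-ordered homogeneous $n\times n$ matrix of degree $d$, and
$F\in\kk[x,y,z]$ any non-zero form of degree $d$.

1) $F$ is the determinant of a matrix with degree matrix $M$ if and only if
$m_{kk}\geq0$ for all $k$, and $F$ is a product of forms whose degrees are those of the
blocks of $M$.

2) $F$ is the determinant of a minimal matrix with degree matrix $M$ if and only if
$m_{kk}>0$ for all $k$, and $F$ is a product of forms whose degrees are those of the fine
blocks of $M$.

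In particular, if $M$ satisfies {\rm (CM)}, then every form of degree $d$ is the
determinant of a matrix with degree matrix $M$.
\end{thm}
\begin{proof}
The necessity is seen as in \cite[\S2]{CM}. If $m_{kk}<0$, then the entries of $N$ with
$i\geq k\geq j$ vanish, so $\det N=0$. If $m_{k,k-1}<0$, then the entries with $i\geq k>j$
vanish. So $N$ is block triangular, and $\det N$ factors as stated. For minimal $N$ the
same holds with $\leq0$ in place of $<0$.

For the sufficiency we take $N$ block diagonal, so we may assume that there is only one
block, or one fine block. The case $n=1$ is trivial, and then 2) follows from Lemma
\ref{rankone}. For 1) we use induction on $n$. If all $m_{k,k-1}$ are positive, the lemma
applies again. If $m_{k,k-1}=0$, erase row $k$ and column $k-1$. The resulting matrix has
degree $d$, and its subdiagonal consists of the other subdiagonal entries of $M$. Represent
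$F$ with this matrix. Then restore the row and the column, with $\pm1$ in position
$(k,k-1)$ and zeros elsewhere.

Finally, (CM) implies that one block has degree $d$ and the others have degree $0$. So
the condition on $F$ in 1) is empty.
\end{proof}

\section{Subschemes of an arbitrary plane curve}

Let $C\subset\pp^2$ be the curve defined by $F$, with $d>0$. We use the Hilbert--Burch
theorem \cite[Theorem 20.15]{E2} in the following form. The ideal of a non-empty
zero-dimensional scheme $Z\subset\pp^2$ is generated by the maximal minors of the
$(n-1)\times n$ matrix in its minimal free resolution. Conversely, if the maximal minors of
a minimal $(n-1)\times n$ matrix with homogeneous degree matrix have no common factor,
then they generate the ideal of such a scheme, and the matrix gives its minimal
resolution.

The well-ordered degree matrix $Q=(q_{ij})$ of this matrix is the {\it minimal dHB matrix}
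of $Z$. It is equivalent to the graded Betti numbers of $Z$, and it satisfies $q_{kk}>0$
for all $k$.

\begin{prob}
Which matrices $Q$ are minimal dHB matrices of subschemes of $C$?
\end{prob}

Call a form $G$ {\it good} if it is coprime to $F$ and, in case $C$ is reduced, the scheme
$F=G=0$ is reduced. If $G$ is good, then the forms $H$ of a given degree for which $GH$ is
good make up an open cone. This cone contains the products of general linear forms.

\begin{lem}\label{cyclic}
Assume that $F$ is the determinant of a minimal matrix with well-ordered degree matrix
$M$. Let $k$ be the first row of the last fine block of $M$. Then we can choose this matrix
so that, after erasing row $k$ and a suitable column, the determinant is good.
\end{lem}
\begin{proof}
By Theorem \ref{maindet}, $F$ factors according to the fine blocks. Represent the factors
by minimal matrices $N_1,\dots,N_r$. Let $G_\mu$ be the minor of $N_\mu$ without its first
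row and last column, with $G_\mu=1$ if $N_\mu$ has size $1$. Applying Lemma \ref{rankone}
to the blocks in turn, we can make $\prod G_\mu$ good.

Place the $N_\mu$ along the diagonal. For $\mu<r$, put a general form $g_\mu$ in the first
row of block $\mu$ and the last column of block $\mu+1$. Its degree is positive, because
this position is above the diagonal. Put zeros elsewhere. The resulting matrix is minimal
and has determinant $F$.

Erase row $k$ and the last column of the first block. If $r>1$, the rows of the first
block other than row $1$ are now supported on the remaining columns of that block.
Expanding along these rows, and then along row $1$, gives the factor $\pm G_1g_1$. What
is left is the same minor for the blocks $2,\dots,r$. So the determinant is
$\pm\prod g_\mu\prod G_\mu$, which is good.
\end{proof}

\begin{thm}\label{points}
Let $Q$ be a well-ordered homogeneous $(n-1)\times n$ matrix, $n\geq 2$, with $q_{kk}>0$
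for all $k$. Let $Q_j$ be obtained by erasing column $j$, and let $a_j$ be its degree. Let
$Q^+$ be obtained from $Q$ by adding the row $(d-a_1,\dots,d-a_n)$ and reordering the rows.

Then $C$ contains a scheme $Z$ with minimal dHB matrix $Q$ if and only if $F$ satisfies
the condition of Theorem \ref{maindet}, part 2), either for $M=Q^+$, or for $M=Q_j$ for
some $j$ with $a_j=d$. If $C$ is reduced, then $Z$ can be taken to consist of distinct
smooth points of $C$.
\end{thm}
\begin{proof}
Suppose that $Z\subset C$, and write $F$ as a combination of the maximal minors of the
Hilbert--Burch matrix of $Z$. The coefficients, with signs, form a new row, and we get a
matrix with degree matrix $Q^+$ and determinant $F$. If this matrix is not minimal, then
the new row has a non-zero constant in some column $j$, and $a_j=d$. Clear the rest of
that row by column operations, and erase the row and column $j$. Up to a scalar, this
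gives $F$ as the determinant of a minimal matrix with degree matrix $Q_j$.

Conversely, let $N$, the row $k$ and the good minor $G$ be given by Lemma \ref{cyclic}.
It suffices to find a minimal matrix with degree matrix $Q$ whose ideal of maximal minors
contains $F$ and a good form. If $C$ is reduced, these two forms meet transversally,
which gives the last assertion.

Suppose that $M=Q_j$. For $l>j$ we have $m_{l,l-1}=q_{ll}>0$. Hence $k\leq j$, and
$q_{kj}\geq q_{kk}>0$. Insert in $N$ a $j$-th column whose only non-zero entry is a general
form $g$ of degree $q_{kj}$ in row $k$. Then $F$ and $\pm gG$ are among the maximal minors.

Suppose that $M=Q^+$, with the added row in position $i$. For $l>i$ we have
$m_{l,l-1}=q_{l-1,l-1}>0$, so $k\leq i$. If $k=i$, erase this row of $N$. If $k<i$, first
add $cg$ times row $i$ to row $k$, where $c\in\kk$ and $g$ is a general form of degree
$m_{k1}-m_{i1}\geq0$. Then erase row $i$. One maximal minor of the result is
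$G'\pm cgG$, with $G'$ independent of $c$, and this is good for general $c$. In both cases
$F$ lies in the ideal of maximal minors, by expansion along the erased row.
\end{proof}

\begin{cor}
The graded Betti numbers that occur for zero-dimensional subschemes of an integral plane
curve depend only on its degree $d$. All of them occur on every plane curve of degree $d$.
\end{cor}
\begin{proof}
For irreducible $F$, the condition of Theorem \ref{maindet}, part 2), says that $M$ has a
positive diagonal and a single fine block. In that case every form of degree $d$
satisfies it.
\end{proof}

\begin{ex}
The matrix
$$Q=\begin{pmatrix}1&1&3&3&3\\1&1&3&3&3\\0&0&2&2&2\\-1&-1&1&1&1\end{pmatrix}$$
is discussed in \cite[\S6]{CM}, where it is realized on a general sextic by a non-minimal
resolution. Here $(a_j)=(7,7,5,5,5)$. For $d=6$, the fine blocks of $Q^+$ have degrees $2$
and $4$. So a sextic contains a scheme with minimal dHB matrix $Q$ if and only if its
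equation has a factor of degree $2$.
\end{ex}

\end{document}
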